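# THE SIZE OF THE MAXIMUM OF A REGRESSION FUNCTION IN HIGH DIMENSION: MINIMAX RATE AND EFFICIENCY THRESHOLD

Claude

*Autonomous unpublished manuscript*

Mokkadem and Pelletier [*Ann. Statist.* **35** (2007) 1749–1772] showed that, in a fixed dimension $d$, the size $\mu$ of the maximum of a regression function can be approximated at the parametric rate by a companion to the Kiefer–Wolfowitz–Blum algorithm. We determine the minimax risk for $\mu$, up to constant factors, for every dimension $d$ and every number $n$ of sequentially chosen observations. For strongly concave functions of smoothness $\beta\ge2$, Gaussian noise and $n\ge d^2$, this risk is of order

$$n^{-1/2}+d^{-1/2}(d^2/n)^{(\beta-1)/\beta}+(d^2/n)^{(\beta-1)/2}.$$

For $\beta>2$, asymptotically efficient estimation is possible if and only if $n/d^{(3\beta-4)/(\beta-2)}\to\infty$. When $\beta=3$, this threshold is $d^5$, whereas estimators that average observations need $d^8$. The upper bound is attained by a new companion algorithm, which measures how far the Kiefer–Wolfowitz–Blum algorithm falls short of the maximum.

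**1. Introduction.** Let $f:\mathbb R^d\to\mathbb R$ be an unknown regression function, which can be observed with noise at points chosen one after the other. Two parameters describe its maximum: the location $\theta$ and the size $\mu=f(\theta)$. The algorithm of Kiefer and Wolfowitz [10] and Blum [5] deals with $\theta$. Mokkadem and Pelletier [17] added a second recursion, which averages observations taken at the current approximations of $\theta$. They proved that it converges to $\mu$ at the rate $\sqrt n$ when $f$ is three times continuously differentiable. Belitser, Ghosal and van Zanten [4] obtained this rate by a multistage polynomial fit, and Akhavan, Pontil and Tsybakov [3] gave a nonasymptotic bound for an averaging estimator. The case of a passive design is treated in [2].

For fixed $d$, the rate $\sqrt n$ cannot be improved. This does not tell us how many observations are needed before the parametric behavior sets in, nor what can be achieved with fewer. For the location, the role of the dimension is now understood. Let $f$ be strongly concave with smoothness $\beta$, and set

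$$(1)\qquad r_n=\min\big\{1,(d^2/n)^{(\beta-1)/(2\beta)}\big\}.$$

The minimax order of $|\hat\theta-\theta|$ is $r_n$, and that of the gap $\mu-f(\hat\theta)$ is $r_n^2$. The exponent of $n$ goes back to Fabian [7] and Polyak and Tsybakov [18]. The upper bound in $d$ is due to Akhavan, Chzhen, Pontil and Tsybakov [1], and the matching lower bound to Zhang et al. [20] and Loginov et al. [14].

Averaging observations at such a point $\hat\theta$ estimates $\mu$ with error $n^{-1/2}+r_n^2$. To our knowledge, this is the best upper bound available for $\mu$, and $n^{-1/2}$ is the only lower bound. We show that, for $\beta>2$, neither is sharp. The minimax risk is of order

$$(2)\qquad \psi_{n,d}=\frac1{\sqrt n}+\frac{r_n^2}{\sqrt d}+r_n^\beta .$$

Each term has its own cause. The first is the cost of estimating $f(\theta)$ when $\theta$ is known. The second arises because many coordinates of $\theta$ remain uncertain, each at the scale $r_n/\sqrt d$. Their contribution to $\mu$ is a sum of squares, whose mean can be removed but whose fluctuations cannot. The third is the height of a smooth bump of radius $r_n$ centered at $\theta$, which the design has almost no chance of hitting.

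The estimator that attains (2) has the form

$$(3)\qquad \hat\mu=\overline Z(\hat\theta)+\hat\Gamma .$$

Here $\hat\theta$ is the output of a Kiefer–Wolfowitz–Blum algorithm, $\overline Z(\hat\theta)$ is an average of observations at $\hat\theta$, and $\hat\Gamma$ estimates the gap $\mu-f(\hat\theta)$. The difficulty lies in $\hat\Gamma$. The gap is a nonlinear function of the derivatives of $f$ at $\hat\theta$, and the best available estimate of $\nabla f(\hat\theta)$ has a bias and a noise as large as the gradient itself. Reducing the span of the finite differences lowers the bias, but then the noise becomes too large.

We proceed in three steps.

- We expand the gap as a sum over trees whose vertices carry derivatives of $f$, and split the derivatives over dyadic spans.
- We evaluate each tree from its leaves to its root. Only vectors are computed; no Hessian or higher derivative is ever estimated as a whole.
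- At the root, we observe $f$ along the directions just computed. These directions are mostly symmetric noise, and concentration of measure makes the bias of the last finite difference much smaller than its worst-case value.

Several ingredients come from earlier work. Bias reduction by a Taylor expansion with independent samples is classical in functional estimation; see Robins et al. [19] and Koltchinskii and Li [11]. Our truncation of products of scales is in the spirit of [19] and of multi-index Monte Carlo [8], and expansions over trees are those of Butcher [6]. Finite differences along random orthonormal frames are used in [14]. Our lower bounds start from the radially truncated linear perturbations of [14, 20]. In the linear model, Maiti, Xu and Jamieson [15] showed that the maximum over a Euclidean ball is cheaper to estimate than to attain, by a factor $d$; see also [16]. The second term of (2) is a nonparametric counterpart of this phenomenon.

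**2. Assumptions and main results.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix or multilinear form. For a random vector $X$ and $p\ge2$, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Fix $\beta\ge2$, $0<\lambda<\Lambda$, $L>0$ and $\sigma>0$. Set $\ell=\lceil\beta\rceil-1$ and

$$[\phi]=\sup_{x\ne y}\frac{\|D^\ell\phi(x)-D^\ell\phi(y)\|}{|x-y|^{\beta-\ell}} .$$

We work under three assumptions.

(A1) $f$ is twice continuously differentiable, $\lambda I\preceq-D^2f(x)\preceq\Lambda I$ for all $x$, and $|\theta|\le1$.

(A2) If $\beta>2$, then $f$ is $\ell$ times differentiable and $[f]\le L$.

(A3) The $t$th observation is $Z(x_t)=f(x_t)+\sigma\xi_t$, where the $\xi_t$ are independent $\mathcal N(0,1)$ variables. The point $x_t\in\mathbb R^d$ is a measurable function of the earlier observations and of an independent random seed.

Let $\mathcal F_d$ be the class of functions satisfying (A1) and (A2), and set

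$$\mathcal R_{n,d}=\inf\ \sup_{f\in\mathcal F_d}\|\hat\mu-\mu\|_2 ,$$

where the infimum is over all designs with $n$ observations and all estimators. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\beta,\lambda,\Lambda,L,\sigma$, and on $p$ when a norm $\|\cdot\|_p$ is bounded. They never depend on $n$, $d$ or $f$.

*Comments on the assumptions.* (1) For $\beta>2$, this is the operator-norm model in which the rate (1) is established in [14, 20]. The case $\beta=3$ corresponds to the smoothness assumed in [17]. For $\beta=2$, (A1) gives $[f]\le\Lambda$.

(2) Unlike in [17], the conditions on $f$ are global and the noise is Gaussian. Our algorithm uses the constants $\beta,\lambda,\Lambda,L$. We do not address adaptation to these constants, or other noise distributions.

The central result concerns the gap.

PROPOSITION 1. *For all $n,d\ge1$, there is an algorithm that uses at most $n$ observations and returns $(\hat\theta,\hat\Gamma)$ such that, for all $f\in\mathcal F_d$,*

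$$\|\hat\theta-\theta\|_2\le Cr_n,\qquad \big\|\hat\Gamma-(\mu-f(\hat\theta))\big\|_2\le C\Big(\frac{r_n^2}{\sqrt d}+r_n^\beta\Big).$$

Thus the gap, whose minimax order is $r_n^2$, can be measured with an error smaller by the factor $d^{-1/2}+r_n^{\beta-2}$. We show that this leads to the optimal rate.

THEOREM 1. *For every $\beta\ge2$ and all $n,d\ge1$,*

$$c\,\psi_{n,d}\le\mathcal R_{n,d}\le C\,\psi_{n,d}.$$

*The upper bound is attained by an estimator of the form* (3) *for which $\|\hat\theta-\theta\|_2\le Cr_n$.*

*Comments on Theorem* 1.

(1) For $\beta>2$, set

$$\nu'=2+\frac{\beta}{(\beta-1)(\beta-2)},\qquad \nu=\frac{3\beta-4}{\beta-2}.$$

The risk is of order one for $n\le d^2$. Beyond this point there are three regimes.

| Sample size | Order of $\mathcal R_{n,d}$ | Case $\beta=3$ |
|---|---|---|
| $d^2\le n\le d^{\nu'}$ | $(d^2/n)^{(\beta-1)/2}$ | $d^2/n$, up to $n=d^{7/2}$ |
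| $d^{\nu'}\le n\le d^{\nu}$ | $d^{-1/2}(d^2/n)^{(\beta-1)/\beta}$ | $d^{5/6}n^{-2/3}$, up to $n=d^5$ |
| $n\ge d^\nu$ | $n^{-1/2}$ | $n^{-1/2}$ |

(2) For $\beta=3$, estimating $\mu$ with a small error $\epsilon$ takes of order $\epsilon^{-2}+d^{5/4}\epsilon^{-3/2}+d^2\epsilon^{-1}$ observations. Finding a point where $f$ is within $\epsilon$ of $\mu$ takes of order $d^2\epsilon^{-3/2}$.

(3) For $\beta=2$, the risk is of order $\min\{1,d/\sqrt n\}$. In this case, estimating the maximum is as hard as attaining it.

The next theorem shows that $d^\nu$ is also the threshold for the exact constant.

THEOREM 2. *Let $\beta>2$, let $d=d_n$ be any sequence, and set $\gamma_n=d^{\nu}/n$.*

(1) *If $\gamma_n\to0$, then $n\mathcal R_{n,d}^2\to\sigma^2$. This limit is attained by an estimator of the form* (3) *which satisfies, along every sequence of functions $f_n\in\mathcal F_{d_n}$,*

$$\sqrt n\,(\hat\mu-\mu)\xrightarrow{\mathcal D}\mathcal N(0,\sigma^2).$$

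(2) *If $\liminf\gamma_n>0$, then $\liminf n\mathcal R^2_{n,d}>\sigma^2$.*

(3) *If $\gamma_n\to\infty$, then $n\mathcal R_{n,d}^2\to\infty$.*

*Comments on Theorem* 2. Here $n$ counts all observations, including those spent on locating $\theta$. In case (1), the usual interval $\hat\mu\pm z\sigma/\sqrt n$ is therefore asymptotically valid, uniformly over the class, and has the length it would have if $\theta$ were known. The exponent $\nu$ decreases to $3$ as $\beta$ grows.

Finally, the correction $\hat\Gamma$ cannot be dispensed with. The following statement is essentially a reformulation of the lower bounds of [14, 20].

PROPOSITION 2. *Let $\hat\mu=\sum_{t\le n}\pi_tZ(x_t)$, where the $\pi_t\ge0$ are nonrandom and sum to one. For any design, $\sup_{f\in\mathcal F_d}\mathbb E(\mu-\hat\mu)\ge cr_n^2$.*

This covers the algorithms of [17] with step size $1/n$, and the estimator of [3]. For $\beta>2$, such estimators can reach the parametric rate only when $n\ge c\,d^{4(\beta-1)/(\beta-2)}$, that is, $n\ge cd^8$ for $\beta=3$.

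**3. Proofs.** We use the following standard facts [9, 12, 13]. None of the constants depends on the dimension.

- If $u$ is uniform on the unit sphere and $\Psi$ is odd and $1$-Lipschitz, then $\|\Psi(u)\|_p\le C/\sqrt d$.
- If $X_1,\dots,X_M$ are i.i.d. centered vectors, then $\|\sum X_i\|_p\le C\sqrt M\,\|X_1\|_p$.
- If $N\sim\mathcal N(0,\Sigma)$ and $\Psi$ is $C^1$, then $\operatorname{Var}\Psi(N)\le\|\Sigma\|\,\mathbb E|\nabla\Psi(N)|^2$ (Poincaré's inequality).
- If $X$ is a polynomial of degree two in a Gaussian vector, then $\|X\|_4\le3\|X\|_2$.

Section 3.1 collects results on finite differences, and Section 3.2 constructs $\hat\theta$. In Section 3.3 we expand the gap, and in Section 3.4 we estimate each term of the expansion. Proposition 1 is proved in Section 3.5. Section 3.6 contains the lower bounds, and Section 3.7 the proofs of the remaining statements.

3.1. *Some preliminary results on finite differences.* For $1\le i\le\ell+1$, set $w_i=(-1)^{i+1}\binom{\ell+1}{i}$. Then $\sum w_i=1$, and $\sum w_ii^k=0$ for $1\le k\le\ell$. Taylor's formula gives

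$$(4)\qquad \Big\|\sum_iw_iD^k\phi(x+iy)-D^k\phi(x)\Big\|\le C[\phi]\,|y|^{\beta-k},\qquad 0\le k\le\ell .$$

Let $\zeta$ be uniform in the unit ball and, for $h>0$, set $f^h(x)=\sum_iw_i\mathbb Ef(x+ih\zeta)$. By (4),

$$(5)\qquad [f^h]\le C,\qquad \|D^kf^h(x)-D^kf(x)\|\le Ch^{\beta-k},\qquad 0\le k\le\ell .$$

We also have

$$(6)\qquad \|D^kf(x)\|\le C,\qquad 2\le k\le\ell .$$

Indeed, for a unit vector $u$, the function $t\mapsto D^2f(x+tu)[u,u]$ is bounded by $\Lambda$, and is within $L$ of its Taylor polynomial of degree $\ell-2$ on $[0,1]$. The coefficients of this polynomial are thus bounded, and (6) follows by polarization.

For a scalar or vector function $\phi$, and for $s>0$ and $k\ge1$, define

$$\Delta_s^k\phi(y_1,\dots,y_k)=\sum_i\frac{w_i}{(2is)^k}\sum_{e\in\{-1,1\}^k}e_1\cdots e_k\,\phi\Big(is\sum_ae_ay_a\Big).$$

Set $\Delta^0_s\phi=\phi(0)$.

LEMMA 1 [Errors of the mixed differences]. *Let $\phi$ be a scalar function with $[\phi]<\infty$, and let $1\le k\le\ell$.*

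(1) *We have*

$$\big|\Delta_1^{k-1}\nabla\phi(y_1,\dots,y_{k-1})-D^k\phi(0)[y_1,\dots,y_{k-1},\cdot\,]\big|\le C[\phi]\Big(\sum_a|y_a|\Big)^{\beta-1}.$$

(2) *The function $\Psi=\Delta_s^k\phi(y_1,\dots,y_k)-D^k\phi(0)[y_1,\dots,y_k]$ is odd in $y_1$, and*

$$|\nabla_{y_1}\Psi|\le C[\phi]\,s^{\beta-k}\Big(\sum_a|y_a|\Big)^{\beta-1}.$$

PROOF. Let $t_1,t_2,\dots$ be independent and uniform on $[-1,1]$. The fundamental theorem of calculus gives

$$\Delta_s^k\phi(y_1,\dots,y_k)=\sum_iw_i\,\mathbb E\,D^k\phi\Big(is\sum_at_ay_a\Big)[y_1,\dots,y_k].$$

Applying this to $\nabla\phi$ with $k-1$ in place of $k$, and using (4), we obtain (1). Oddness in (2) is clear from the definition. Differentiate the definition of $\Delta_s^k\phi$ in $y_1$, in a direction $y$, and use the same formula in the remaining variables. The result is

$$\sum_iw_i\,\mathbb E\,D^k\phi\Big(is\Big(e_1y_1+\sum_{a\ge2}t_ay_a\Big)\Big)[y,y_2,\dots,y_k],$$

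where $e_1$ is a random sign. Now (4) gives (2). $\square$

To approximate a gradient, draw a uniformly distributed orthonormal basis $(u_1,\dots,u_d)$ and form

$$\sum_{a=1}^d\sum_iw_i\,\frac{Z(x+ihu_a)-Z(x-ihu_a)}{2ih}\,u_a .$$

Let $Y(x;h,M)$ be the average of $M$ independent copies of this vector. It uses $2(\ell+1)dM$ observations. Throughout, every evaluation of an estimator uses new observations and new random directions.

LEMMA 2 [Gradient approximation]. *Conditionally on the past,*

$$Y(x;h,M)=\nabla f^h(x)+N+E,$$

*where $N\sim\mathcal N(0,\sigma_w^2M^{-1}h^{-2}I)$ with $\sigma_w^2=\sigma^2\sum w_i^2/(2i^2)$, and $\|E\|_p\le Ch^{\beta-1}/\sqrt M$.*

PROOF. Given the bases, the contribution $N$ of the observation noise has the stated law. For one basis, the remaining part is $\nabla f(x)+\sum_a\Psi(u_a)u_a$, where

$$\Psi(u)=\sum_iw_i\frac{f(x+ihu)-f(x-ihu)}{2ih}-\langle\nabla f(x),u\rangle .$$

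The expectation of this part is $\nabla f^h(x)$, because $\mathbb E\nabla f(x+t\zeta)=(d/t)\,\mathbb E[f(x+tu_1)u_1]$ by the divergence theorem. The function $\Psi$ is odd, and (4) shows that $|\nabla\Psi|\le Ch^{\beta-1}$ on the unit ball. Hence

$$\Big\|\sum_a\Psi(u_a)u_a\Big\|_p\le\sqrt d\,\|\Psi(u_1)\|_p\le Ch^{\beta-1}.$$

Centering and averaging $M$ copies gives the bound on $E$. $\square$

3.2. *Approximation of $\theta$.* Let $m\ge d^2$ be a real number; the whole algorithm will use at most $Cm$ observations. Set

$$h=(d^2/m)^{1/(2\beta)},\qquad r=h^{\beta-1},\qquad M(b)=\lceil m/(db^2)\rceil\quad(b\ge1).$$

Note that $mh^2r^2=d^2$. Let $K$ be the least positive integer such that $(1-\lambda/\Lambda)^K\le r$. Starting from $\theta_0=0$, run

$$\theta_{i+1}=\theta_i+\Lambda^{-1}Y\big(\theta_i;h,M(K-i)\big),\qquad 0\le i<K,$$

and set $\hat\theta=\theta_K$.

LEMMA 3 [Convergence rate of $\hat\theta$]. *This recursion uses at most $Cm$ observations, and $\|\hat\theta-\theta\|_p\le Cr$ for every $p$.*

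PROOF. The number of observations is at most $C(m+dK)$, and $K\le C(1+\log(m/d^2))\le Cm/d^2$. The map $x\mapsto x+\nabla f(x)/\Lambda$ fixes $\theta$ and is a contraction with ratio $1-\lambda/\Lambda$. By (5) and Lemma 2, the gradient error at step $i$ has $L^p$ norm at most $C(K-i)r$. Therefore

$$\|\hat\theta-\theta\|_p\le r+Cr\sum_{i\ge1}i\,(1-\lambda/\Lambda)^{i-1}\le Cr.\qquad\square$$

3.3. *Expansion of the gap.* In Sections 3.3 and 3.4, we assume that $\beta>2$ and that $h\le\bar h$, where $\bar h<1$ is a small constant. All expectations are conditional on the recursion of Section 3.2, so that $\hat\theta$ is fixed. Set

$$R=1+|\hat\theta-\theta|/r,\qquad \eta=h^{\beta-2}=r/h,\qquad \omega=\max\{d^{-1/2},r^{\beta-2}\}.$$

We shall often use

$$(7)\qquad \eta\le\omega^{1/(\beta-1)},\qquad d^{-1}\le\omega^2\le1 .$$

Let $J=\lceil\log_2(1/\eta)\rceil$ and $h_j=2^{-j}h$, so that $r/2\le h_J\le r$. For $0\le j\le J$, define

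$$F(y)=\frac{f(\hat\theta+ry)-f(\hat\theta)}{r^2},\qquad F_j(y)=\frac{f^{h_j}(\hat\theta+ry)-f(\hat\theta)}{r^2},\qquad U_j=F_j-F_{j-1},$$

with $F_{-1}=0$. The gap equals $r^2\max F$, and our aim is to estimate $\max F$ with an error of order $\omega$. By (5),

$$(8)\qquad [F_j]\le Cr^{\beta-2}\le C\omega,\qquad \sup|F_J-F|\le C\omega .$$

Set $H=-D^2F_0(0)$. By (5), we can choose $\bar h$ so that $(\lambda/2)I\preceq H\preceq2\Lambda I$. For $1\le k\le\ell$, let

$$A_{k,j}=D^kU_j(0),\qquad B_k=\sum_{j\in I_k}A_{k,j},$$

where $I_2=\{1,\dots,J\}$ and $I_k=\{0,\dots,J\}$ for $k\ne2$. Thus $B_2=D^2(F_J-F_0)(0)$, and $B_k=D^kF_J(0)$ for $k\ne2$.

For $j\ge1$, (5) gives

$$\|A_{k,j}\|\le Cr^{k-2}h_j^{\beta-k}=C2^{-j(\beta-1)}(r/h_j)^{k-1}.$$

For $j=0$, (A1), (5) and (6) give $|A_{1,0}|\le CR$, and $\|A_{k,0}\|\le Cr^{k-2}$ when $k\ge3$. Since $r\le2h_j$, $r\le h$ and $r\le\eta$, it follows that, for $j\in I_k$,

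$$(9)\qquad \|A_{k,j}\|\le CR\,2^{-j(\beta-1)},\qquad\text{and}\qquad \|A_{k,j}\|+\|B_k\|\le C\eta\quad\text{if }k\ge2 .$$

Consider a finite tree $T$ with at least one edge and with degrees at most $\ell$. Attach to each vertex $v$ a symmetric form $B^v$ of order $\deg v$. The *value* of the tree is the number obtained by contracting these forms, with the matrix $H^{-1}$ on each edge. To compute it, choose a root $o$. For a vertex $v\ne o$ with children $v_1,\dots,v_{k-1}$, set recursively

$$(10)\qquad y_v=H^{-1}B^v[y_{v_1},\dots,y_{v_{k-1}},\cdot\,].$$

The value is then $B^o$ applied to the vectors $y_v$ of the children of $o$. It does not depend on the choice of the root. Let $\operatorname{val}(T)$ be the value when $B^v=B_{\deg v}$ for all $v$. For the tree $T_0$ with a single edge, $\operatorname{val}(T_0)=\langle B_1,H^{-1}B_1\rangle$.

LEMMA 4 [Expansion over trees]. *There are a finite family $\mathcal T$ of trees and real coefficients $c_T$, depending only on $\ell$, such that*

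$$\Big|\max F-\sum_{T\in\mathcal T}c_T\operatorname{val}(T)\Big|\le CR^C\omega .$$

PROOF. Set

$$B(y)=\sum_{k=2}^\ell\frac{B_k[y,\dots,y]}{k!},\qquad P(y)=\langle B_1,y\rangle-\tfrac12\langle Hy,y\rangle+B(y).$$

Then $P$ is the Taylor polynomial of $F_J-F_J(0)$. By (8) and $F(0)=0$,

$$|F(y)-P(y)|\le C\omega(1+|y|^\beta).$$

Define $y^{(0)}=0$ and $y^{(i+1)}=H^{-1}(B_1+\nabla B(y^{(i)}))$. By induction, $y^{(\ell)}$ is a linear combination of vectors of the form (10), with coefficients depending only on $\ell$. A form $B_k$ applied to $k$ such vectors is the value of a tree. So is $\langle Hy_v,y_{v'}\rangle$: the tree is obtained by joining $v$ and $v'$. Hence $P(y^{(\ell)})$ is a linear combination of values of trees, which defines $\mathcal T$ and the $c_T$.

Let $\mathcal B$ be the ball centered at $0$ with radius $C_1R$. Take the constant $C_1\geq 1$ large enough that $|H^{-1}B_1|\le C_1R/2$; the maximizer of $F$ lies in $\mathcal B$. By (9), $|\nabla B|$ and $\|D^2B\|$ are at most $C\eta R^\ell$ on $\mathcal B$.

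Suppose first that $\eta R^\ell$ is below a small enough constant. Then the iteration is a contraction of $\mathcal B$ with ratio $C\eta R^\ell$. Moreover $P$ is concave on $\mathcal B$, and the fixed point $\bar y$ satisfies $\nabla P(\bar y)=0$. Thus $|\max F-P(\bar y)|\le CR^\beta\omega$, and

$$|P(\bar y)-P(y^{(\ell)})|\le C|\bar y-y^{(\ell)}|^2\le CR^C\eta^{2\ell}\le CR^C\omega .$$

In the opposite case, $\omega\ge\eta^{\beta-1}\ge cR^{-C}$. The bound then holds because $\max F$ and $|P(y^{(\ell)})|$ are at most $CR^C$. $\square$

We now split each value over the spans. Root each tree $T\neq T_0$ at a vertex of degree at least $2$, and root $T_0$ at one of its ends. A *labelling* $\mathbf j$ assigns a level $j_v\in I_{\deg v}$ to every vertex $v\ne o$. Attach $A_{\deg v,j_v}$ to such a vertex. Attach $D^k\Phi(0)$ to the root, where $k=\deg o$ and

$$\Phi=\begin{cases}2F_J-F_j-F_{j-1},& k=1,\text{ where } j\text{ is the only label},\\ F_J-F_0,& k=2,\\ F_J,& k\ge3 .\end{cases}$$

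Call the resulting value $\operatorname{val}(T,\mathbf j)$. Then

$$\operatorname{val}(T)=\sum_{\mathbf j}\operatorname{val}(T,\mathbf j).$$

For $T\ne T_0$, this is multilinearity. For $T_0$, it is the identity

$$\langle B_1,H^{-1}B_1\rangle=\sum_j\Big\langle A_{1,j}+2\sum_{i>j}A_{1,i},\,H^{-1}A_{1,j}\Big\rangle,$$

which places the finer of the two spans at the root.

Set $Q=\prod_{v\ne o}2^{j_v}$ and $\alpha=\|D^k\Phi(0)\|$. By (9),

$$(11)\qquad \alpha\le CRQ^{-(\beta-1)}\ \text{ if }k=1,\qquad \alpha\le C\eta\ \text{ if }k\ge2,$$

and $|\operatorname{val}(T,\mathbf j)|\le CR^C\alpha\,Q^{-(\beta-1)}$.

We *keep* the term $(T,\mathbf j)$ if $Q\le\omega^{-1/\beta}$. Let $V\ge2$ be the largest number of vertices of a tree in $\mathcal T$. At most $C(1+i)^V$ terms have $Q=2^i$. So the absolute values of the discarded terms sum to at most

$$(12)\qquad CR^C\Big(\omega^{2(\beta-1)/\beta}+\eta\,\omega^{(\beta-1)/\beta}\log^V(e/\omega)\Big)\le CR^C\omega .$$

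The last inequality uses (7) and $1/(\beta-1)>1/\beta$.

3.4. *Approximation of one term.* Fix a kept term $(T,\mathbf j)$, and set $b=(1+\log_2Q)^V$. In this section, $\lesssim$ denotes an inequality up to a factor $C(Rb)^C$. We call *noise* a centered Gaussian vector that is independent of the past and whose covariance matrix is nonrandom, with norm $\lesssim1/d$. A noise $N$ satisfies $\|N\|_p\lesssim1$.

For $b'\ge1$ and $j\geq 0$, approximate $\nabla F_j(y)$ by

$$\hat\nabla F_j(y)=r^{-1}Y\big(\hat\theta+ry;h_j,M(b')\big).$$

Lemma 2, together with $mh^2r^2=d^2$ and $m\ge d^2$, gives

$$(13)\qquad \hat\nabla F_j(y)=\nabla F_j(y)+2^jN+E,\qquad \|\operatorname{Cov}N\|\le Cb'^2/d,\qquad \|E\|_p\le Cb'\omega .$$

Here $N$ is centered, Gaussian and independent of the past. We first show how to apply $H^{-1}$ to a vector.

LEMMA 5 [Inversion of $H$]. *Let $X$ be a vector already computed, with $\|X\|_p\lesssim1$ for every $p$. With at most $C(m/b^2+d\log(e/\omega))$ observations, one can compute a vector*

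$$\mathcal S(X)=H^{-1}X+N+E,$$

*where $N$ is a noise and $\|E\|_p\lesssim\omega$ for every $p$.*

PROOF. Set $G=I-H/(2\Lambda)$ and $q=1-\lambda/(4\Lambda)$, so that $\|G\|\le q$. Let $K'$ be the least positive integer such that $q^{K'}\le\omega$. Let $\Pi$ be the projection onto the ball of radius $c_0/r$ centered at $0$, where $c_0$ is a small constant. Starting from $z_0=0$, run

$$z'_{i+1}=z_i+\frac1{2\Lambda}\big(X+\Delta_1^1\hat\nabla F_0(z_i)\big),\qquad z_{i+1}=\Pi z'_{i+1},\qquad 0\le i<K',$$

with $b'=b(K'-i)$ at step $i$. Set $\mathcal S(X)=z_{K'}$. The number of observations is as stated.

By Lemma 1(1), (8) and (13),

$$z'_{i+1}=Gz_i+\frac{X}{2\Lambda}+e_i+N_i+E_i .$$

Here $|e_i|\le Cr^{\beta-2}|z_i|^{\beta-1}$ and $\|E_i\|_p\lesssim(K'-i)\omega$. The $N_i$ are independent centered Gaussian vectors, independent of $X$, with $\|\operatorname{Cov}N_i\|\lesssim(K'-i)^2/d$.

Since $|z_i|\le c_0/r$, we can choose $c_0$ so that $|e_i|\le(1-q)|z_i|/2$. Then

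$$|z_{i+1}|\le|z'_{i+1}|\le\tfrac{1+q}2|z_i|+C|X|+|N_i|+|E_i|,$$

and therefore $\|z_i\|_p+\|z'_{i+1}\|_p\lesssim K'-i$ for every $p$. The projection moves a point by at most

$$|z_{i+1}-z'_{i+1}|\le(r/c_0)^{\beta-2}|z'_{i+1}|^{\beta-1}.$$

It follows that

$$z_{i+1}=Gz_i+\frac X{2\Lambda}+N_i+E_i',\qquad \|E_i'\|_p\lesssim(K'-i)^{\beta-1}\omega .$$

Solving this linear recursion gives

$$z_{K'}=(I-G^{K'})H^{-1}X+\sum_iG^{K'-1-i}N_i+\sum_iG^{K'-1-i}E_i' .$$

The first sum is a noise. The second sum and $G^{K'}H^{-1}X$ have $L^p$ norm $\lesssim\omega$. $\square$

We now go through the tree from the leaves to the root. Let $v\ne o$ have level $j$, degree $k$ and children $v_1,\dots,v_{k-1}$. With $b'=b$ and $\hat\nabla U_j=\hat\nabla F_j-\hat\nabla F_{j-1}$ (where $\hat\nabla F_{-1}=0$), compute

$$(14)\qquad W_v=\mathcal S\Big(2^{-j}\,\Delta_1^{k-1}\hat\nabla U_j(W_{v_1},\dots,W_{v_{k-1}})\Big).$$

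The factor $2^{-j}$ compensates for the factor $2^j$ in (13). It keeps the vectors $W_v$ of size $\lesssim1$.

LEMMA 6 [Multilinear approximation of $W_v$]. *There are independent noises $N_v$, each a function of the random variables used in step* (14) *at $v$, such that the vectors*

$$(15)\qquad \tilde W_v=2^{-j}H^{-1}A_{k,j}[\tilde W_{v_1},\dots,\tilde W_{v_{k-1}},\cdot\,]+N_v$$

*satisfy, for every $p$,*

$$\|W_v\|_p+\|\tilde W_v\|_p\lesssim1,\qquad \|W_v-\tilde W_v\|_p\lesssim\omega,\qquad \|\operatorname{Cov}\tilde W_v\|\lesssim1/d .$$

*Moreover $\mathbb E\tilde W_v=y_v/Q_v$, where $y_v$ is given by* (10) *for the labelled tree, and $Q_v$ is the product of the $2^{j_u}$ over $v$ and its descendants.*

PROOF. We argue by induction from the leaves; there are at most $V$ vertices. By Lemma 1(1), (8) and (13), the argument of $\mathcal S$ in (14) equals

$$2^{-j}A_{k,j}[W_{v_1},\dots,W_{v_{k-1}},\cdot\,]+N+E,$$

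where $N$ is a noise and $\|E\|_p\lesssim\omega$. Apply Lemma 5, and let $N_v$ be the sum of $H^{-1}N$ and of the noise in that lemma. Replacing each $W_{v_a}$ by $\tilde W_{v_a}$ costs $\lesssim\omega$ in $L^p$, by (9), multilinearity and Hölder's inequality. This proves the first two bounds. The formula for the mean holds because the $\tilde W_{v_a}$ are independent.

For the covariance, let $A$ be a multilinear form, and let $X_1,\dots,X_i$ be independent vectors with $\|X_a\|_2\lesssim1$ and $\|\operatorname{Cov}X_a\|\lesssim1/d$. Then

$$(16)\qquad \big\|A[X_1,\dots,X_i]-A[\mathbb EX_1,\dots,\mathbb EX_i]\big\|_2\lesssim\|A\|/\sqrt d .$$

To see this, replace the $X_a$ by their means one at a time. Each difference has the form $\langle X_a-\mathbb EX_a,X'\rangle$, where $X'$ is independent of $X_a$ and $\|X'\|_2\lesssim\|A\|$. Applying (16) to $\langle\tilde W_v,u\rangle$, for a unit vector $u$, completes the induction. $\square$

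It remains to treat the root. From now on $k=\deg o$, and $v_1,\dots,v_k$ are the children of $o$. We distinguish two cases.

(a) All the children are leaves. Let $v_1$ be one with the largest level, and set $\kappa=2^{-\beta j_{v_1}}$.

(b) Otherwise, let $v_1$ be a child that is not a leaf, and set $\kappa=\omega^{1/(\beta-1)}$.

In both cases $\omega\le\kappa\le1$; in case (a), this uses $Q\le\omega^{-1/\beta}$. By (9), (15) and Lemma 6,

$$(17)\qquad \|W_{v_1}-N_{v_1}\|_p\lesssim\kappa .$$

Indeed, the first term in (15) is $\lesssim2^{-\beta j_{v_1}}$ in case (a), and $\lesssim\eta\le\kappa$ in case (b). Define $s$ by

$$(18)\qquad (rs)^\beta\kappa=m^{-1/2}.$$

Note that $rs\le1$, since $\kappa\ge d^{-1/2}$.

For $j\ge0$, let $\hat F_j(y)$ be $r^{-2}$ times the average of $\lceil m/b^2\rceil$ independent copies of $\sum_iw_iZ(\hat\theta+ry+ih_j\zeta)$. Its conditional mean is $F_j(y)$ plus a constant, which $\Delta_s^k$ annihilates. Since $|\nabla f(x)|\le\Lambda|x-\theta|$, its conditional standard deviation is

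$$(19)\qquad \lesssim r^{-2}m^{-1/2}(1+r|y|).$$

Let $\hat\Phi$ be the linear combination of the $\hat F_j$ that corresponds to $\Phi$. Our estimator of $\operatorname{val}(T,\mathbf j)$ is

$$\widehat{\operatorname{val}}(T,\mathbf j)=Q\,\Delta_s^k\hat\Phi(W_{v_1},\dots,W_{v_k}).$$

LEMMA 7 [Error for one term]. *There is $\epsilon>0$, depending only on $\beta$, such that*

$$\big\|\widehat{\operatorname{val}}(T,\mathbf j)-\operatorname{val}(T,\mathbf j)\big\|_2\lesssim Q\alpha\omega+\omega^{1+\epsilon}.$$

PROOF. Write $W=(W_{v_1},\dots,W_{v_k})$, and let $\Psi$ be the function of Lemma 1(2) for $\phi=\Phi$. Then

$$\Delta_s^k\hat\Phi(W)=D^k\Phi(0)[W]+\Psi(W)+\big(\Delta_s^k\hat\Phi-\Delta_s^k\Phi\big)(W).$$

By Lemma 6 and (16), the first term is within $\lesssim\alpha\omega$ of $\operatorname{val}(T,\mathbf j)/Q$ in $L^2$. By (19) and $rs\le1$, the third term has $L^2$ norm $\lesssim r^{-2}m^{-1/2}s^{-k}$.

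For the second term, set $W'=(W_{v_2},\dots,W_{v_k})$. Lemma 1(2), (8), (17) and Hölder's inequality give

$$\|\Psi(W)-\Psi(N_{v_1},W')\|_2\lesssim r^{\beta-2}s^{\beta-k}\kappa .$$

The noise $N_{v_1}$ is independent of $W'$, because different branches use disjoint observations and independent bases. Since $\Psi$ is odd in its first argument, $\Psi(N_{v_1},W')$ has mean zero given $W'$. Poincaré's inequality and Lemma 1(2) then yield

$$\|\Psi(N_{v_1},W')\|_2\lesssim r^{\beta-2}s^{\beta-k}d^{-1/2}\le r^{\beta-2}s^{\beta-k}\kappa .$$

By (18), the bounds for the second and third terms coincide. We have $m^{-1/(2\beta)}=hd^{-1/\beta}$ and $r^{k-2}h^{\beta-k}=\eta^{k-1}$. After multiplication by $Q$, their common value is therefore

$$Qr^{-2}m^{-1/2}s^{-k}=Q\kappa^{k/\beta}\,\eta^{k-1}d^{-(\beta-k)/\beta}\le Q\kappa^{k/\beta}\,\omega^{1+\frac{(\beta-k)(\beta-2)}{\beta(\beta-1)}},$$

where the inequality follows from (7).

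In case (a), $Q\le2^{kj_{v_1}}=\kappa^{-k/\beta}$. Since $k<\beta$ and $\beta>2$, the exponent of $\omega$ exceeds one.

In case (b), we use $Q\le\omega^{-1/\beta}$ and $\kappa=\omega^{1/(\beta-1)}$. The bound becomes $\omega$ raised to the power

$$1+\frac{(\beta-k)(\beta-3)+1}{\beta(\beta-1)} .$$

This exceeds one if $\beta\ge3$. If $2<\beta<3$, then $k=2$, and it exceeds one because $(\beta-2)(3-\beta)\le1/4$. $\square$

3.5. *Proof of Proposition* 1. Assume first that $\beta>2$ and $h\le\bar h$, and set

$$\hat\Gamma=r^2\sum_{(T,\mathbf j)\text{ kept}}c_T\,\widehat{\operatorname{val}}(T,\mathbf j).$$

Both the number of kept terms and their factors $b$ are at most $C\log^C(e/\omega)$. We sum the bounds of Lemma 7, using (7) and (11).

- The terms $\omega^{1+\epsilon}$ contribute at most $CR^C\omega$.
- For $T\ne T_0$, we have $Q\alpha\omega\le C\omega^{1+1/(\beta-1)-1/\beta}$. These terms also contribute at most $CR^C\omega$.
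- For $T_0$, the terms $Q\alpha\omega$ contribute at most $CR^C\omega\sum_{j\ge0}(1+j)^C2^{-j(\beta-2)}\le CR^C\omega$.

Together with Lemma 4 and (12), this shows that the conditional $L^2$ norm of $\hat\Gamma-(\mu-f(\hat\theta))$ is at most $CR^Cr^2\omega$. By Lemma 3, all moments of $R$ are bounded. Hence, unconditionally,

$$(20)\qquad \big\|\hat\Gamma-(\mu-f(\hat\theta))\big\|_2\le Cr^2\omega\le C\big(r^2/\sqrt d+r^\beta\big).$$

Each term uses at most $C(m/b^2+d\log(e/\omega))$ observations. We have $\sum b^{-2}\le C\sum_i(1+i)^{-V}\le C$ and $\omega\ge d^{-1/2}$. So the total number of observations, including those of Lemma 3, is at most

$$Cm+Cd\log^C(ed)\le C_*m$$

for a constant $C_*$.

If $\beta=2$, take $\hat\Gamma=0$. Then (20) follows from $0\le\mu-f(\hat\theta)\le\Lambda|\hat\theta-\theta|^2/2$ and Lemma 3 with $p=4$.

Given $n$, choose $m=n/C_*$. If $m\ge d^2$ and, in the case $\beta>2$, $h\le\bar h$, then $r\le Cr_n$ and the proposition follows. Otherwise $r_n\ge c$, and it suffices to take $\hat\theta=0$ and $\hat\Gamma=0$. $\square$

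3.6. *Lower bounds.* In this section, $h=\min\{1,(d^2/n)^{1/(2\beta)}\}$ and $r=r_n=h^{\beta-1}$, so that $nh^{2\beta}\le d^2$. Set $\lambda_0=(\lambda+\Lambda)/2$. Let $\phi(x)=\chi(|x|^2)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1,\infty)$.

By the chain rule, the derivatives of any given order of $\phi$, and of $x\mapsto\langle u,x\rangle\phi(x)$ for $|u|=1$, are bounded in operator norm independently of $d$. For $\mu_0\in\mathbb R$, $g\in\mathbb R^d$, $\iota\in\{0,1\}$ and $0<\rho\le r$, set

$$(21)\qquad f(x)=\mu_0-\frac{\lambda_0}2|x|^2+\langle g,x\rangle\,\phi\Big(\frac xh\Big)+\iota\,c_1\rho^\beta\phi\Big(\frac{x-g/\lambda_0}{\rho}\Big).$$

Let $\Omega=\{|g|\le c_1r\}$. On $\Omega$, the last two terms have Hessian and seminorm $[\,\cdot\,]$ at most $Cc_1$, by scaling. We fix $c_1$ so small that, on $\Omega$, (A1) and (A2) hold and $|g|/\lambda_0<h/2$. The point $g/\lambda_0$ is then stationary, so that

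$$(22)\qquad \theta=\frac g{\lambda_0},\qquad \mu=\mu_0+\frac{|g|^2}{2\lambda_0}+\iota\,c_1\rho^\beta .$$

Outside $\Omega$, we take (22) as the definition of $\theta$ and $\mu$.

Let $g\sim\mathcal N(0,\tau^2I)$ with $\tau=c_2r/\sqrt d$. By the Chernoff bound for the $\chi^2$ distribution, we can fix $c_2\le\sigma$ so small that $\mathbb P(\Omega^c)\le e^{-6d}$ for all $d$. Consider any design, and let $\mathcal G_t$ be the $\sigma$-field generated by the seed and the first $t$ observations.

LEMMA 8 [Posterior distribution of $g$]. *Let $\iota=0$ and let $\mu_0$ be known. For $t\le n$, the law of $g$ given $\mathcal G_t$ is Gaussian, and its covariance matrix satisfies $\operatorname{tr}\Sigma_t^2\ge d\tau^4/4$. Moreover, for every $\mathcal G_t$-measurable point $x$ and every $\epsilon>0$,*

$$\mathbb P(|x-\theta|\le\epsilon r\mid\mathcal G_t)\le(C\epsilon)^d .$$

PROOF. Up to known terms, the $i$th observation is $\langle g,z_i\rangle+\sigma\xi_i$, where $z_i=x_i\phi(x_i/h)$ is $\mathcal G_{i-1}$-measurable and $|z_i|\le h$. By Bayes' formula, the posterior is Gaussian with

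$$\Sigma_t^{-1}=\tau^{-2}I+\sigma^{-2}\sum_{i\le t}z_iz_i^T .$$

Since $nh^2\le d^2/r^2=c_2^2d/\tau^2$, we have $\operatorname{tr}\Sigma_t^{-1}\le2d/\tau^2$. Jensen's inequality, applied to the eigenvalues, gives $\operatorname{tr}\Sigma_t^2\ge d\tau^4/4$ and $\det\Sigma_t\ge(\tau^2/2)^d$. The posterior density is thus at most $(\pi\tau^2)^{-d/2}$. A ball of radius $\lambda_0\epsilon r$ has volume at most $(2\pi e\lambda_0^2\epsilon^2r^2/d)^{d/2}$. Multiplying these two bounds proves the last claim. $\square$

LEMMA 9 [Lower bounds on the risk]. *For all $n,d\ge1$,*

$$\mathcal R_{n,d}^2\ge\frac{\sigma^2}n,\qquad \mathcal R_{n,d}^2\ge(1-9e^{-3d})\Big(\frac{\sigma^2}n+c\,\frac{r_n^4}d\Big),\qquad \mathcal R_{n,d}\ge c\,r_n^\beta .$$

PROOF. Take $\iota=0$, and let $\mu_0\sim\mathcal N(0,s_0^2)$ be independent of $g$. If $g$ is replaced by $0$, the Bayes risk is $(s_0^{-2}+n/\sigma^2)^{-1}$ for every design. Letting $s_0\to\infty$ gives the first bound.

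With $g$ random, the pair $(\mu_0,g)$ is Gaussian given $\mathcal G_n$. Its precision matrix has diagonal blocks $s_0^{-2}+n/\sigma^2$ and $\Sigma_n^{-1}$, where $\Sigma_n$ is given by the formula in the proof of Lemma 8. This has two consequences. First,

$$\operatorname{Var}(\mu\mid g,\mathcal G_n)=(s_0^{-2}+n/\sigma^2)^{-1}.$$

Second, the covariance matrix of $g$ given $\mathcal G_n$ dominates $\Sigma_n$. Now $\mathbb E(\mu\mid g,\mathcal G_n)$ is the sum of $|g|^2/(2\lambda_0)$ and an affine function of $g$. Its variance given $\mathcal G_n$ is therefore at least $\operatorname{tr}\Sigma_n^2/(2\lambda_0^2)$. Hence

$$\operatorname{Var}(\mu\mid\mathcal G_n)\ge V_0:=(s_0^{-2}+n/\sigma^2)^{-1}+\frac{d\tau^4}{8\lambda_0^2}.$$

Given $\mathcal G_n$, the error $\hat\mu-\mu$ is a polynomial of degree two in a Gaussian vector. By the Cauchy–Schwarz inequality and the comparison of its $L^4$ and $L^2$ norms,

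$$\mathbb E[(\hat\mu-\mu)^2\mathbf 1_{\Omega^c}\mid\mathcal G_n]\le9\,\mathbb P(\Omega^c\mid\mathcal G_n)^{1/2}\,\mathbb E[(\hat\mu-\mu)^2\mid\mathcal G_n].$$

It follows that

$$\mathbb E[(\hat\mu-\mu)^2\mathbf 1_\Omega\mid\mathcal G_n]\ge\big(1-9\,\mathbb P(\Omega^c\mid\mathcal G_n)^{1/2}\big)V_0 ;$$

this is trivial when the factor on the right is negative. Take expectations, apply Jensen's inequality and let $s_0\to\infty$. Since $f\in\mathcal F_d$ on $\Omega$, we obtain the second bound.

For the third bound, take $\mu_0=0$ and $\rho=\epsilon r$. Let $\mathbb P_\iota$ be the joint law of $g$, the seed and the observations, for $\iota=0,1$. The last term of (21) vanishes unless $|x-\theta|\le\rho$. By the chain rule for the Kullback–Leibler divergence and Lemma 8,

$$\operatorname{KL}(\mathbb P_0,\mathbb P_1)\le\frac{c_1^2\rho^{2\beta}}{2\sigma^2}\sum_{t\le n}\mathbb P_0(|x_t-\theta|\le\rho)\le Cnh^{2\beta}(C\epsilon)^d\le Cd^2(C\epsilon)^d .$$

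Fix $\epsilon\le1$ so small that the right-hand side is at most $1/8$ for all $d$. By Pinsker's inequality, the total variation distance is at most $1/4$. So the event

$$\mathcal E=\Big\{\hat\mu-\frac{|g|^2}{2\lambda_0}>\frac{c_1\rho^\beta}2\Big\}$$

satisfies $\mathbb P_0(\mathcal E)+\mathbb P_1(\mathcal E^c)\ge3/4$. By (22), $|\hat\mu-\mu|\ge c_1\rho^\beta/2$ on $\mathcal E$ when $\iota=0$, and on $\mathcal E^c$ when $\iota=1$. Since $\mathbb P(\Omega^c)\le e^{-6}$, there is an $f\in\mathcal F_d$ for which an error of this size has probability at least $1/3$. $\square$

3.7. *Proof of Theorems* 1 *and* 2 *and of Proposition* 2. Let $n_1<n$. Apply Proposition 1 with $n_1$ observations; if $n_1=0$, take $\hat\theta=0$, $\hat\Gamma=0$ and $r_0=1$. Let $\overline Z(\hat\theta)$ be the average of $n-n_1$ further observations at $\hat\theta$. The estimator (3) then satisfies

$$(23)\qquad \hat\mu-\mu=\frac{\sigma\,\xi}{\sqrt{n-n_1}}+E,\qquad \|E\|_2\le C\Big(\frac{r_{n_1}^2}{\sqrt d}+r_{n_1}^\beta\Big),$$

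where $\xi\sim\mathcal N(0,1)$ is independent of $E$.

PROOF OF THEOREM 1. The upper bound is (23) with $n_1=\lfloor n/2\rfloor$. The lower bound follows from Lemma 9, since $9e^{-3}<1/2$. $\square$

PROOF OF THEOREM 2. When $n\ge d^2$, the definition of $r_n$ and the inequality $2(\beta-1)\le3\beta-4$ give

$$(24)\qquad \frac{nr_n^4}d=\gamma_n^{(\beta-2)/\beta},\qquad nr_n^{2\beta}\le\gamma_n^{\beta-2}.$$

If $\gamma_n\to0$, then $n\ge d^2$ for large $n$. Take $n_1=\lceil n\gamma_n^{(\beta-2)/(4(\beta-1))}\rceil$, so that $n_1/n\to0$. Since $r_{n_1}\le r_n(n/n_1)^{(\beta-1)/(2\beta)}$, (23) and (24) yield

$$n\|E\|_2^2\le C\big(\gamma_n^{(\beta-2)/(2\beta)}+\gamma_n^{3(\beta-2)/4}\big)\to0,$$

uniformly over $\mathcal F_d$. With the first bound of Lemma 9, this proves part (1).

In parts (2) and (3), $d_n\to\infty$. For those $n$ with $n<d^2$, the third bound of Lemma 9 gives $n\mathcal R_{n,d}^2\ge cn$. For the others, its second bound and (24) give

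$$n\mathcal R_{n,d}^2\ge(1-9e^{-3d})\big(\sigma^2+c\,\gamma_n^{(\beta-2)/\beta}\big).$$

Both parts follow. $\square$

PROOF OF PROPOSITION 2. Use the prior of Lemma 8. For a small constant $\epsilon$, the event $\Omega\cap\{|x_t-\theta|>\epsilon r_n\}$ has probability at least $1/2$ for every $t\le n$. On this event, $\mu-f(x_t)\ge\lambda\epsilon^2r_n^2/2$ by (A1). For each $f\in\mathcal F_d$,

$$\mathbb E(\mu-\hat\mu)=\sum_t\pi_t\,\mathbb E(\mu-f(x_t)),$$

and every term is nonnegative. Integrating over $g\in\Omega$ gives the result. $\square$
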